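\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}
\newtheorem{q}[thm]{\textbf{Question}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sone}{\mathbb{S}^{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Sharp ranges and optimal regularity of Boussinesq profiles]{Sharp ranges and optimal regularity of stationary self-similar profiles for the two-dimensional inviscid Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31, 35Q35}
\keywords{Self-similar solutions, Dubreil-Jacotin--Long equation, Optimal regularity, Rigidity}

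\begin{abstract}
We determine the exponents $\alpha\in\R$ for which the inviscid Boussinesq equations in a half-plane have stationary $(-\alpha)$-homogeneous solutions, and the best regularity that their profiles can have. A solution is called baroclinic if its density depends on the horizontal variable. We prove the following.
\begin{itemize}
\item Rotational solutions with $C^1$ profiles exist if and only if $|\alpha|>1$. This settles the interval $-1<\alpha<-1/2$ left open by Abe, Ginsberg, and Jeong.
\item Baroclinic weak solutions with $\rho u\not\equiv0$ exist if and only if $\alpha\notin[0,1]$. Baroclinic solutions with continuous profiles exist if and only if $\alpha\notin[-1/2,1]$.
\item The optimal H\"older exponent of a baroclinic profile is $-(2\alpha+1)/3$ for $\alpha<-2$, and $(2\alpha+1)/(\alpha-1)$ for $-2<\alpha<-1/2$ and for $\alpha>1$. The exceptions are $\alpha=-2$ and $\alpha=1+3/n$, $n\in\N$, which are exactly the exponents admitting smooth baroclinic profiles.
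\end{itemize}
We also obtain the sharp ranges and exponents under reflection symmetry about the vertical axis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The two-dimensional inviscid Boussinesq equations
\begin{equation}\label{B}
u_t+u\cdot\nabla u+\nabla p=-\rho e_2,\qquad \nabla\cdot u=0,\qquad \rho_t+u\cdot\nabla\rho=0
\end{equation}
govern an ideal fluid with velocity $u=(u^1,u^2)$ and pressure $p$, driven by the buoyancy of a transported density $\rho$. For every $\alpha\in\R$ they are invariant under the scaling
\[
(u,p,\rho)(x,t)\longmapsto(\ell^{\alpha}u,\ell^{2\alpha}p,\ell^{2\alpha+1}\rho)(\ell x,\ell^{1+\alpha}t),\qquad \ell>0 .
\]
Solutions that are exactly or asymptotically invariant under this scaling are central to the study of blow-up in the half-plane $\R^2_+=\{x_2>0\}$ \cite{CH}. The smooth backward self-similar profile computed by Wang et al.\ \cite{WLGB} has its exponent in the interval $-1<\alpha<-1/2$.

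\subsection{Stationary self-similar solutions}

In polar coordinates, a stationary scale-invariant solution reads
\begin{equation}\label{hom}
u=r^{-\alpha}\big(a(\phi)e_\phi+f(\phi)e_r\big),\qquad p=r^{-2\alpha}P(\phi),\qquad \rho=r^{-2\alpha-1}R(\phi).
\end{equation}
We call it \emph{$(-\alpha)$-homogeneous} with \emph{profile} $(a,f,P,R)$. As in \cite{AGJ}, a solution in $\R^2_+$ is extended to the plane by the $x_2$-symmetry
\begin{equation}\label{s2}
u^1,\ p\ \text{ are even in }x_2,\qquad u^2,\ \rho\ \text{ are odd in }x_2 .
\end{equation}
We also consider the additional $x_1$-symmetry of the blow-up scenario,
\begin{equation}\label{s1}
u^1\ \text{ is odd in }x_1,\qquad u^2,\ p,\ \rho\ \text{ are even in }x_1 .
\end{equation}

Abe, Ginsberg, and Jeong \cite{AGJ} began the study of these solutions; we use the numbering of the arXiv version of their paper. Their Theorem 1.2 excludes rotational solutions with $C^1$ profiles for $0\le\alpha\le1$ and with $C^2$ profiles for $-1/2\le\alpha<0$. It also provides regular solutions for $\alpha>1$ and $\alpha<-2$. The interval $-1<\alpha<-1/2$ is left open in their Remark 1.4. Their main result, Theorem 1.3, provides $x_1$-symmetric solutions with singular profiles for $-1<\alpha<1$. For $\rho\not\equiv0$, these are shown to be continuous weak solutions if $-1<\alpha<-1/2$, and to solve \eqref{B} away from the axes if $-1/2\le\alpha<1$.

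If $\rho$ depends only on $x_2$, the buoyancy is a gradient and $u$ solves the Euler equations. This covers static equilibria and horizontal shear flows. We single out the remaining solutions.

\begin{defn}\label{def}
A triple \eqref{hom} satisfying \eqref{s2} is a \emph{weak solution} if $|u|^2$, $p$, $\rho$, $\rho u$ are locally integrable in $\R^2\setminus\{0\}$ and
\[
\nabla\cdot(u\otimes u)+\nabla p=-\rho e_2,\qquad\nabla\cdot u=0,\qquad\nabla\cdot(\rho u)=0
\]
hold there in the sense of distributions. It is \emph{baroclinic} if $\partial_1\rho\not\equiv0$ in $\R^2_+$.
\end{defn}

\begin{q}\label{Q}
For which $\alpha\in\R$ do baroclinic $(-\alpha)$-homogeneous solutions exist, and how regular can their profiles be?
\end{q}

\subsection{The statement of the main results}

We answer Question \ref{Q} for every $\alpha\in\R$. Unless $\Sone$ is specified, the regularity of a profile is measured on $[0,\pi]$.

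\subsubsection{Weak solutions}

\begin{thm}[Sharp ranges]\label{T1}
Baroclinic $(-\alpha)$-homogeneous weak solutions
\begin{itemize}
\item[(i)] exist if and only if $\alpha\notin\{0\}\cup[1/2,1)$;
\item[(ii)] exist with a bounded profile if and only if $\alpha\notin[0,1)$;
\item[(iii)] exist with $\rho u\not\equiv0$ if and only if $\alpha\notin[0,1]$;
\item[(iv)] exist with a continuous profile if and only if $\alpha\notin[-1/2,1]$.
\end{itemize}
The same statements hold under the $x_1$-symmetry \eqref{s1}. For $\alpha<0$ all weak solutions solve the equations in the whole of $\R^2$. If moreover $\alpha\ne-1/2$, the $x_1$-symmetric solutions in \textup{(iii)} can be chosen smooth away from the two axes.
\end{thm}

\subsubsection{Optimal regularity}

For $j<s\le j+1$ with an integer $j\ge0$, we write $\cC^s=C^{j,s-j}$, and we set $\cC^\infty=C^\infty$. Thus $\cC^1$ is the Lipschitz class. For $\alpha\notin[-1/2,1]$ we define
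\[
\gamma=\frac{2\alpha+1}{\alpha-1},\qquad
s_*=\begin{cases}\infty&\text{if }\gamma\in\N,\\ -(2\alpha+1)/3&\text{if }\alpha<-2,\\ \gamma&\text{otherwise,}\end{cases}
\qquad
s_{\rm sym}=\begin{cases}\infty&\text{if }\gamma\in2\N,\\ \gamma&\text{otherwise.}\end{cases}
\]
Note that $\gamma\in\N$ exactly when $\alpha=-2$ or $\alpha=1+3/n$ with $n\in\N=\{1,2,\dots\}$.

\begin{thm}[Optimal regularity]\label{T2}
Let $\alpha\notin[-1/2,1]$ and $0<s\le\infty$.
\begin{itemize}
\item[(i)] A baroclinic solution with profile in $\cC^s$ exists if and only if $s\le s_*$.
\item[(ii)] A baroclinic solution satisfying \eqref{s1} with profile in $\cC^s$ exists if and only if $s\le s_{\rm sym}$.
\end{itemize}
For $\alpha<-2$, the exponent $s_*$ is attained by classical solutions that vanish in $\R^2_+$ outside an arbitrarily narrow sector around the $x_2$-axis.
\end{thm}

\subsubsection{Regular profiles}

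\begin{thm}[Regular profiles]\label{T3}
Consider $(-\alpha)$-homogeneous solutions $(u,p,\rho)\in C^1(\R^2\setminus\{0\})$ to \eqref{B} and \eqref{s2}.
\begin{itemize}
\item[(i)] Rotational solutions exist if and only if $|\alpha|>1$.
\item[(ii)] Baroclinic solutions exist if and only if $\alpha\le-2$ or $\alpha>1$.
\item[(iii)] Baroclinic solutions satisfying \eqref{s1} exist if and only if $\alpha<-2$ or $\alpha>1$.
\end{itemize}
\end{thm}

In particular, at the exponent of \cite{WLGB} no rotational stationary profile is regular, and the best baroclinic profiles are H\"older continuous with the exponent $\gamma<1/2$.

\begin{rem}[$\alpha=-2$]
The endpoint in Theorem \ref{T3} (ii) is attained by the polynomials
\begin{equation}\label{poly}
u=(-x_1^2-3x_2^2,\ 2x_1x_2),\qquad p=\tfrac12|x|^2\big(8x_2^2-|x|^2\big),\qquad\rho=-8x_2|x|^2 .
\end{equation}
Their Bernoulli function $p+|u|^2/2+x_2\rho$ vanishes identically. Hence the extra hypothesis at $\alpha=-2$ in the non-existence result \cite[Lemma 2.4]{AGJ} cannot be removed.
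\end{rem}

\subsection{Relevant works}

For the 2D Euler equations, homogeneous solutions of locally finite energy were classified by Luo and Shvydkoy \cite{LS}. The decomposition of a weak solution into sectors, the gluing of sectors along rays, and the Euler profiles of Section \ref{ss:wedge} come from their work. See Elgindi and Huang \cite{EH} for singular profiles in a quadrant, Li, Yan, and Yang \cite{LYY} for rigidity in sectors, and Shvydkoy \cite{Shv} and Abe \cite{Abe} for three dimensions. The homogeneous Dubreil-Jacotin--Long equation \eqref{DJL} below was introduced in \cite{AGJ} as an ansatz.

The use of the flow angle to prove that a steady flow is parallel goes back to Hamel and Nadirashvili \cite{HN}. For Boussinesq flows in a periodic channel, rigidity under unstable stratification was proved by Constantin, Drivas, and Ginsberg \cite{CDG} and by Nualart, Park, and Pe\~nafiel-Tom\'as \cite{NPP}. Our identity \eqref{angle} is a counterpart, for the angle, of an energy identity for the streamline slope in \cite{NPP}. The vanishing rate at degenerate zeros in Lemma \ref{L:ends} is that of the Alt--Phillips problem \cite{AP}.

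\subsection{Ideas of the proof}

We write the stream function as $r^{1-\alpha}w(\phi)$ and call the components of $\{w\ne0\}$ cells. Every weak solution satisfies the Dubreil-Jacotin--Long equation on each cell, with $R=C_2|w|^\gamma$.

\subsubsection{The non-existence}
At a simple zero of $w$, the density has exactly the regularity $\cC^\gamma$ unless $\gamma\in\N$. A better profile must therefore have degenerate zeros, and the pressure vanishes at such zeros. Since $P'=-R\cos\phi$, a cell with $C_2\neq0$ and two degenerate ends contains the vertical direction, which the $x_1$-symmetry forbids. Without the symmetry, a degenerate zero away from the wall limits the velocity to $\cC^{-(2\alpha+1)/3}$. The remaining case is a single cell with two degenerate ends on the wall, and we show that such a flow is parallel. The proof uses the flow angle for unstable stratification and a monotone energy for stable stratification.

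\subsubsection{The existence}
We construct the $x_1$-symmetric solutions for $\alpha<0$ by shooting from Euler profiles. The solutions supported in a sector arise as the borderline between trajectories that cross zero and trajectories that turn back. For $\alpha>1$ we use shooting and a constrained minimization.

\subsection{Organization of the paper}
Section 2 describes the structure of weak solutions. Section 3 contains the non-existence results. Section 4 constructs solutions with singular profiles. Section 5 constructs solutions with regular profiles and completes the proofs of Theorems \ref{T1}, \ref{T2}, and \ref{T3}.

\section{The structure of homogeneous weak solutions}

We reduce the equations to the circle and describe a weak solution near the zeros of its stream function. Throughout, $\lambda=1-\alpha$, and for $\lambda\ne0$,
\[
\kappa=2-\frac2\lambda,\qquad\gamma=2-\frac3\lambda,\qquad k=\frac{2\lambda}3 .
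\]
This $\gamma$ agrees with the one in the introduction. It is positive exactly when $\lambda<0$ or $\lambda>3/2$. We write $g\asymp h$ if $g/h$ lies between two positive constants.

\subsection{The system on the circle}

Set
\[
H=2(\lambda-1)P+R\sin\phi .
\]
In polar coordinates, Definition \ref{def} says that $a,R$ are odd and $f,P$ are even on $\Sone$, that $a^2,f^2,P,R,aR,fR\in L^1(\Sone)$, and that
\begin{equation}\label{sys}
\begin{aligned}
a'+\lambda f&=0,&\qquad (af)'+(2\lambda-1)f^2-a^2+H&=0,\\
P'+R\cos\phi&=0,&\qquad (aR)'+3(\lambda-1)fR&=0
\end{aligned}
\end{equation}
in distributions. Here the angular momentum equation $(a^2)'+2\lambda af+P'+R\cos\phi=0$ has been simplified by the first equation. Thus $a\in H^1(\Sone)$, $a(0)=a(\pi)=0$, and $af$, $P$, $aR$ are absolutely continuous. Moreover,
\[
\partial_1\rho=r^{2\lambda-4}\big(2(\lambda-1)R\cos\phi-(R\sin\phi)'\big)=-r^{2\lambda-4}H' .
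\]
Hence \emph{a solution is baroclinic if and only if $H$ is not constant on $(0,\pi)$}.

If $\alpha<0$, all terms in Definition \ref{def} are integrable near the origin. Cutting off a test function at radius $\varepsilon$ produces errors $O(\varepsilon^{1-\alpha}+\varepsilon^{1-2\alpha}+\varepsilon^{-3\alpha})$, so the equations hold in $\R^2$.

If $\lambda=0$, then $a\equiv0$, and \eqref{sys} gives
\begin{equation}\label{lam0}
H=f^2,\qquad fR=0,\qquad P'=-R\cos\phi .
\end{equation}
If $\lambda\ne0$, we put $w=a/\lambda$. Then $f=-w'$ and $u=\nabla^\perp(r^\lambda w)$, where $\nabla^\perp=(-\partial_2,\partial_1)$.

\subsection{The cells}

Let $\lambda\neq0$ and $Z=\{\phi\in[0,\pi]: w(\phi)=0\}$. A \emph{cell} is a component of $[0,\pi]\setminus Z$, and its \emph{ends} are its endpoints. Since \eqref{sys} is invariant under $w\mapsto-w$, we assume $w>0$ when we work on a single cell.

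\begin{lem}\label{L:cell}
\textup{(i)} On each cell the profile is smooth, and there are constants $C_1$, $C_2$ such that
\begin{align}
R&=C_2w^\gamma,\label{R}\\
w'^2+\lambda^2w^2+2P&=2C_1w^\kappa-2C_2\sin\phi\,w^\gamma,\label{en}\\
w''+\lambda^2w&=\kappa C_1w^{\kappa-1}-\gamma C_2\sin\phi\,w^{\gamma-1}.\label{DJL}
\end{align}
Conversely, a positive solution of \eqref{DJL} on an interval defines a smooth solution of \eqref{sys} there through \eqref{R} and \eqref{en}.

\textup{(ii)} We have $u=0$ and $H=0$ a.e.\ on $Z$. On an open interval contained in $Z$, $R$ is a constant multiple of $(\sin\phi)^{2\lambda-3}$.
\end{lem}

\begin{proof}
(i) Since $ww'$ and $wR$ are absolutely continuous, $w'$ and $R$ are locally absolutely continuous on the cell. The last equation of \eqref{sys} becomes $\lambda wR'=(2\lambda-3)w'R$, which gives \eqref{R}. The second equation becomes
\begin{equation}\label{H}
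H=\lambda ww''+\lambda^2w^2-(\lambda-1)w'^2 ,
\end{equation}
and smoothness follows by bootstrapping. For $\Pi=P+(w'^2+\lambda^2w^2)/2+R\sin\phi$, we have $\Pi'=w'(w''+\lambda^2w)+R'\sin\phi$, and \eqref{H} reads
\[
\lambda w(w''+\lambda^2w)=2(\lambda-1)\Pi-(2\lambda-3)R\sin\phi .
\]
Hence $\lambda w\Pi'=2(\lambda-1)w'\Pi$, so that $\Pi=C_1w^\kappa$. This gives \eqref{en} and \eqref{DJL}. Conversely, differentiating \eqref{en} and using \eqref{DJL} gives $P'=-R\cos\phi$. Multiplying \eqref{DJL} by $\lambda w$ and subtracting $\lambda-1$ times \eqref{en} gives \eqref{H}.

(ii) The function $w^2$ is nonnegative and belongs to $C^1(\Sone)$, so $ww'$ vanishes on $Z$. Therefore $w'=0$ and $(ww')'=0$ a.e.\ on $Z$, and $H=0$ a.e.\ on $Z$ by \eqref{sys}. On an open interval in $Z$ we obtain $P'=2(\lambda-1)P\cot\phi$ and $R=-2(\lambda-1)P/\sin\phi$, which proves the last claim.
\end{proof}

We call a cell \emph{stratified} if $C_2\ne0$. On any cell,
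\begin{equation}\label{Hp}
H'=\gamma C_2w^{\gamma-1}(w'\sin\phi-\lambda w\cos\phi).
\end{equation}
Thus, for $\gamma\ne0$, a solution with a stratified cell is baroclinic unless $w=c(\sin\phi)^\lambda$ on that cell. The exception requires $\lambda>0$ and that the cell be $(0,\pi)$.

\begin{lem}\label{L:cont}
Let $\lambda\notin\{0,3/2\}$. If a baroclinic solution has a continuous profile, then $\gamma>0$ and there is a stratified cell.
\end{lem}

\begin{proof}
If $\gamma<0$, the boundedness of $R$ and \eqref{R} exclude stratified cells. It therefore suffices to show that $R\equiv0$ when no cell is stratified. In that case $R$ vanishes on all cells, and so on the closure $K$ of their union. The set $K$ is nonempty, for otherwise $H\equiv0$. Each component of $(0,\pi)\setminus K$ is an open interval in $Z$ with an endpoint in $K\cap(0,\pi)$. By Lemma \ref{L:cell} (ii) and continuity, $R$ vanishes on this interval as well.
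\end{proof}

\subsection{The ends of a cell}

Let $\gamma>0$, and let $\phi_0$ be an end of a cell. Then $\kappa>0$, and \eqref{en} shows that $w'^2\to-2P(\phi_0)$ as $\phi\to\phi_0$ within the cell. We call the end \emph{simple} if $P(\phi_0)<0$ and \emph{degenerate} if $P(\phi_0)=0$. We write $d=|\phi-\phi_0|$.

\begin{lem}\label{L:ends}
Let $\gamma>0$, and let $J$ be a stratified cell.
\begin{itemize}
\item[(i)] At a simple end, $w\asymp d$ and $|R|\asymp d^\gamma$. If $\lambda<0$, every end is simple.
\item[(ii)] If $\lambda>3/2$, then $w\asymp d^k$ and $|w'|\asymp d^{k-1}$ at a degenerate end $\phi_0\in(0,\pi)$.
\item[(iii)] If both ends of $J$ are degenerate, then $\pi/2\in J$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The first claim follows from \eqref{R}. If $\lambda<0$, then $\kappa,\gamma>2$, so \eqref{DJL} is Lipschitz up to $w=0$. A degenerate end would force $w\equiv0$.

(ii) Here $0<\gamma<\kappa<2$, so $w''=-(\gamma C_2\sin\phi_0+o(1))w^{\gamma-1}$ near $\phi_0$. A positive concave function cannot vanish together with its derivative. Hence $C_2<0$, and $w$ is convex and monotone near $\phi_0$. Integrating $P'=-R\cos\phi$ gives $|P|\le |C_2|\,d\,w^\gamma$. By \eqref{en}, $w'^2=(2|C_2|\sin\phi_0+o(1))w^\gamma$. We integrate and use $2/(2-\gamma)=k$.

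(iii) We have $\int_JR\cos\phi\dd\phi=0$, and $R$ has a strict sign on $J$.
\end{proof}

\section{The non-existence of homogeneous solutions}

We first treat weak and continuous profiles. We then prove a rigidity result for degenerate cells and deduce the upper bounds in Theorem \ref{T2}. We will repeatedly use the fact that a continuous function on an interval is constant if it takes only countably many values.

\subsection{Weak and continuous profiles}

\begin{prop}\label{P:weak}
If $0\le\lambda\le1$, every weak solution satisfies $\rho u\equiv0$. If $0<\lambda\le1/2$ or $\lambda=1$, no weak solution is baroclinic. If $1/2<\lambda<1$, no baroclinic solution has a bounded profile.
\end{prop}

\begin{proof}
For $\lambda=0$ we use \eqref{lam0}. Let $0<\lambda\le1$, so that $\gamma\le-1$. On a cell $J$,
\[
\int_Jw^\gamma|w'|\dd\phi\ge\int_0^{\max_Jw}t^\gamma\dd t=\infty .
\]
Since $fR\in L^1$, no cell is stratified. Hence $\rho u\equiv0$ by Lemma \ref{L:cell} (ii). If $\lambda=1$, then $H=R\sin\phi$ vanishes on the cells and a.e.\ on $Z$, so the solution is not baroclinic.

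Let $0<\lambda<1$. A baroclinic solution has a cell $J$, on which $P$ is constant and $\kappa<0$. Letting $w\to0$ in \eqref{en} excludes $C_1<0$. If $C_1=0$, then $w''+\lambda^2w=0$ and $J$ has length $\pi/\lambda>\pi$, which is impossible. So $C_1>0$, and $|w'|\asymp w^{\kappa/2}$ is unbounded near the ends. If $\lambda\le1/2$, then $\kappa\le-2$, and $\int_Jw'^2\dd\phi\ge c\int_0^\delta t^{\kappa/2}\dd t=\infty$ for some $c,\delta>0$. This contradicts $f\in L^2$.
\end{proof}

\begin{prop}\label{P:cont}
If $0\le\lambda\le3/2$, no baroclinic solution has a continuous profile.
\end{prop}

\begin{proof}
For $0<\lambda<3/2$ we apply Lemma \ref{L:cont}. For $\lambda=0$, \eqref{lam0} shows that $R=0$ and that $H=-2P$ is constant on each component of $\{f\ne0\}$, while $H=0$ elsewhere. So $H$ is constant.

For $\lambda=3/2$ we have $\gamma=0$ and $H=P+R\sin\phi$. By \eqref{Hp}, $H$ is constant on each cell. By \eqref{en}, $H=-w'^2/2$ at the ends. The same identity holds in the interior of $Z$, and hence on all of $Z$ by continuity. Since $w'=0$ at non-isolated points of $Z$, the function $H$ takes countably many values and is constant.
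\end{proof}

\subsection{The rigidity of degenerate cells}

\begin{prop}\label{P:rigid}
Let $\lambda>3/2$. If $(0,\pi)$ is a stratified cell with two degenerate ends, then $w=c(\sin\phi)^\lambda$. In particular, the solution is not baroclinic.
\end{prop}

\begin{proof}
\emph{Case 1: $C_2>0$.} We introduce the speed and the flow angle by
\[
q=(\lambda^2w^2+w'^2)^{1/2},\qquad\theta=\phi-\frac\pi2+\arctan\frac{w'}{\lambda w}.
\]
Then $\phi-\pi<\theta<\phi$, so $|\theta|<\pi$. We have $w'\sin\phi-\lambda w\cos\phi=q\sin\theta$, and $q^2\theta'=q^2+\lambda(ww''-w'^2)=H$ by \eqref{H}. Together with \eqref{Hp}, this gives
\begin{equation}\label{angle}
(\theta H)'=\frac{H^2}{q^2}+\gamma C_2w^{\gamma-1}q\,\theta\sin\theta\ge0 .
\end{equation}
At both ends $P$ and $R$ tend to zero, and so does $\theta H$. Hence the right-hand side of \eqref{angle} vanishes identically. Thus $H\equiv0$, and \eqref{Hp} gives the claim.

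\emph{Case 2: $C_2<0$.} We set $\cot\phi=\sinh t$ and $w=(\sin\phi)^\lambda W(t)$, so that $t\to\infty$ as $\phi\to0$. Then $w'=(\sin\phi)^{\lambda-1}(\lambda W\tanh t-W_t)$, and \eqref{DJL} becomes
\begin{equation}\label{W}
W_{tt}-(2\lambda-1)\tanh t\;W_t+G'(W)=0,\qquad G(W)=\frac{\lambda(\lambda-1)}2W^2-C_1W^\kappa+C_2W^\gamma .
\end{equation}
The function $W^{1-\kappa}G'(W)=\lambda(\lambda-1)W^{2/\lambda}-\kappa C_1+\gamma C_2W^{-1/\lambda}$ increases strictly from $-\infty$ to $\infty$. So $G$ has a unique critical point $W_*>0$, which is its minimum on $[0,\infty)$.

We first show that $W$ and $W_t$ are bounded for $t\ge0$. Since $P(0)=0$ and $P'>0$ on $(0,\pi/2)$, we have $P\ge0$ there. By \eqref{en},
\begin{equation}\label{Wb}
(\lambda W\tanh t-W_t)^2\le2|C_1|W^\kappa+2|C_2|W^\gamma,\qquad t\ge0 .
\end{equation}
As $\kappa,\gamma<2$, there are $t_0$ and $M$ such that $W_t\ge(\lambda-1/2)W$ whenever $t\ge t_0$ and $W\ge M$. If $W$ reached $M$ at some $t\geq t_0$, we would get $w\ge c\,\phi^{1/2}$ near $\phi=0$, contradicting $w'(0)=0$. So $W$ is bounded, and so is $W_t$ by \eqref{Wb}.

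The energy $E=W_t^2/2+G(W)$ is bounded for $t\ge0$ and satisfies $E_t=(2\lambda-1)\tanh t\;W_t^2\ge0$. Hence it increases to a limit $E_\infty$, and $\int_0^\infty W_t^2\dd t<\infty$. In particular, the oscillation of $W$ on $[t,t+1]$ tends to zero. Averaging $E$ over $[t,t+1]$ then gives $G(W(t))\to E_\infty$. The level sets of $G$ are finite, so $W$ converges to some $L\ge0$, and $W_t\to0$.

Suppose that $L=0$. Then $E_\infty=0$, and $G'(W)<0$ for large $t$. By \eqref{W}, $(\cosh t)^{1-2\lambda}W_t$ is eventually increasing. It tends to zero, so $W_t<0$ for large $t$. From $E\le0$ we get $|W_t|\le CW^{\gamma/2}$, and therefore
\[
0\le-E(t)\le C\int_t^\infty W^{\gamma/2}|W_t|\dd t'\le CW^{1+\gamma/2}=o(W^\gamma).
\]
It follows that $W_t^2=2E-2G(W)\ge|C_2|W^\gamma$ for large $t$. Since $\gamma<2$, $W$ vanishes at a finite $t$, a contradiction.

Thus $L>0$. By \eqref{W}, $W_{tt}\to-G'(L)$, which forces $L=W_*$. Then $E\le E_\infty=\min G$ for $t\ge0$. So $W\equiv W_*$ for $t\ge0$, and for all $t$ by uniqueness.
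\end{proof}

\subsection{Upper bounds for the regularity}

We use the following consequence of Taylor's formula.
\begin{itemize}
\item[(T)] Let $g\in\cC^s[0,\pi]$ and $0<\nu<s$. If $|g|\asymp d^\nu$ on one side of $\phi_0$, then $\nu\in\N$. If also $\phi_0\in(0,\pi)$, then $|g|\asymp d^\nu$ on both sides.
\end{itemize}

\begin{prop}\label{P:upper}
Let $\gamma>0$ and $\gamma\notin\N$. If a baroclinic solution has its profile in $\cC^s$, then $s\le s_*$. If it also satisfies \eqref{s1}, then $s\le\gamma$.
\end{prop}

\begin{proof}
We always have $s_*\ge\gamma$, so we may assume that $s>\gamma$. By Lemma \ref{L:cont} there is a stratified cell $J$. By Lemma \ref{L:ends} (i) and (T) applied to $R$, all ends of all stratified cells are degenerate. This is impossible for $\lambda<0$, so $\lambda>3/2$. By Lemma \ref{L:ends} (iii), $J$ contains $\pi/2$ and is the only stratified cell. Under \eqref{s1} we have $w(\pi/2)=0$, which is a contradiction. This proves the second claim.

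In general, $J\ne(0,\pi)$ by Proposition \ref{P:rigid}. So $J$ has an end $\phi_0\in(0,\pi)$, at which $w\asymp d^k$ and $|w'|\asymp d^{k-1}$. If $\lambda<3$, then $0<k-1<\gamma<1$, and (T) applied to $w'$ gives a contradiction.

Let $\lambda>3$, and suppose that $s>s_*=k-1$. Since $w\in\cC^{s+1}$, (T) gives $|w|\asymp d^k$ on both sides of $\phi_0$. So there is a cell adjacent to $J$ at $\phi_0$. It is not stratified, and hence $P=P(\phi_0)=0$ on it. By \eqref{en}, $|w'|\le C|w|^{1-1/\lambda}$ there, which gives $|w|\le Cd^\lambda$. This contradicts $k<\lambda$.
\end{proof}

It remains to treat integer $\gamma$ under the $x_1$-symmetry.

\begin{lem}\label{L:odd}
Let $\gamma$ be an odd positive integer. No baroclinic solution satisfying \eqref{s1} has a profile with $\gamma$ continuous derivatives on $[0,\pi]$.
\end{lem}

\begin{proof}
Here $\lambda=3$ if $\gamma=1$, and $\lambda<0$ if $\gamma\ge3$. In this proof we keep the sign of $w$, so that $R=cw^\gamma$ on each cell, with a constant $c$ depending on the cell. Suppose that such a solution exists. By Lemma \ref{L:cont} and symmetry, some cell in $(0,\pi/2)$ has $c\ne0$.

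We claim that a cell with $c\ne0$ and right end $\phi_0<\pi$ is followed by an adjacent cell with the same $c$. If $\gamma=1$, then $w\in C^2$, and \eqref{DJL} gives $w''=-c\sin\phi$ at each end of each cell. So $w''(\phi_0)\ne0$, the zero $\phi_0$ is isolated, and the claim follows. If $\gamma\ge3$, the zero is simple. By Taylor's formula, $R/w^\gamma$ has the same limit from both sides, and the claim follows again.

We obtain a chain of adjacent cells with the same $c$. No end in this chain equals $\pi/2$, because $R$ is even and $w^\gamma$ is odd about $\pi/2$. Hence the ends $\phi_j$ increase to some $\phi_*\le\pi/2$, and $w=w'=w''=0$ at $\phi_*$. For $\gamma=1$ this contradicts $w''(\phi_j)=-c\sin\phi_j$.

For $\gamma\ge3$, we have $2P(\phi_*)=-\lim w'(\phi_j)^2=0$. Let $M_j>0$ be the maximum of $|w|$ on $[\phi_j,\phi_*]$. On this interval $|R|$, $|P|$, and $|H|$ are at most $CM_j^\gamma$. At a maximum point of $|w|$ we have $w'=0$ and $\lambda ww''\ge0$, so \eqref{H} gives $\lambda^2M_j^2\le CM_j^\gamma$. This is impossible as $M_j\to0$.
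\end{proof}

\section{The existence of homogeneous solutions with singular profiles}

We construct $x_1$-symmetric solutions for $\alpha\le1$. They are defined on $(0,\pi/2)$ and extended by \eqref{s1} and \eqref{s2}. Thus $a$ is odd about $\pi/2$, and $f$, $P$, $R$ are even about $\pi/2$.

\subsection{Gluing along rays}

\begin{lem}\label{L:glue}
Let $(a,f,P,R)$ be a smooth solution of \eqref{sys} on $[0,\pi]\setminus F$, where $F$ is a finite set containing $0$ and $\pi$. Assume that $f^2,R,fR\in L^1$, that $P$ extends continuously to $[0,\pi]$, and that $a$, $af$, $aR$ tend to zero at the points of $F$. Then it is the profile of a weak solution.
\end{lem}

\begin{proof}
After reflection, $a$, $af$, $P$, $aR$ are continuous on $\Sone$. By \eqref{sys}, their derivatives outside a finite set are integrable. So they are absolutely continuous, and \eqref{sys} holds in distributions.
\end{proof}

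\begin{lem}\label{L:quad}
Let $\lambda>1$ and $\gamma C_2\ne0$. Let $w\in C[0,\pi/2]$ solve \eqref{DJL} in $(0,\pi/2)$ and vanish at both ends. Assume that $w$ has only one critical point and that $w\ge c\sin2\phi$ for some $c>0$. Then $w$ defines a baroclinic weak solution that satisfies \eqref{s1} and is smooth away from the axes. If $\lambda>3/2$, its profile belongs to $\cC^\gamma(\Sone)$.
\end{lem}

\begin{proof}
We have $-1<\gamma<\kappa<2$ and $\kappa>0$. The lower bound on $w$ gives $w^\gamma\in L^1$. So $R\in L^1$, and $P$ extends continuously to $[0,\pi/2]$. By \eqref{en}, $w'^2\le C(1+w^\gamma)$. Hence $w'\in L^2$, and $ww'\to0$ at the ends. The function $wR=C_2w^{1+\gamma}$ is piecewise monotone and tends to zero at the ends. Its derivative $(1+\gamma)w'R$ is therefore integrable. Lemma \ref{L:glue} applies, and the solution is baroclinic by \eqref{Hp}.

Let $\gamma>0$. The ends are simple, so the extension of $w$ by odd reflections belongs to $C^1(\Sone)$. Away from its zeros,
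\[
w''=-\lambda^2w+\kappa C_1|w|^{\kappa-2}w-\gamma C_2|\sin\phi|\,|w|^{\gamma-2}w .
\]
If $\gamma\le1$, the right-hand side is $O(d^{\gamma-1})$, where $d$ is the distance to the zeros. If $1<\gamma<2$, it belongs to $\cC^{\gamma-1}$. In both cases $w'\in\cC^\gamma$. It follows that $R=C_2\operatorname{sgn}(\sin\phi)|w|^\gamma$ and $P$ belong to $\cC^\gamma$.
\end{proof}

\begin{rem}[The solutions of Abe, Ginsberg, and Jeong]
The functions in \cite[Theorem 4.1]{AGJ} are strictly concave solutions of \eqref{DJL} on $(0,\pi/2)$ with $\kappa C_1\le0\le\gamma C_2$. Suppose that $\gamma C_2>0$. By Lemma \ref{L:quad} and Proposition \ref{P:weak}, they define weak solutions exactly when $\alpha<0$. For $-1<\alpha<-1/2$ we have $-w''\asymp d^{\gamma-1}$ at $\pi/2$, so the angular H\"older exponent of the velocity is exactly $\gamma$. The larger exponent $\kappa=2+2/(\alpha-1)$ stated in \cite[Theorem 1.3]{AGJ} applies to the case $\rho\equiv0$.
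\end{rem}

\subsection{Euler profiles and static wedges}\label{ss:wedge}

We recall the Euler profiles of \cite{LS}. Let $\lambda>1/2$ and $(\lambda-1)m>0$. We take $C_2=0$ and $C_1=\lambda^2/2-m$, and solve \eqref{DJL} with $w(\sigma)=1$ and $w'(\sigma)=0$. Then $P=-m$, $w''(\sigma)<0$, and
\begin{equation}\label{arch}
w'^2=2m(1-w^\kappa)+\lambda^2(w^\kappa-w^2).
\end{equation}
Both terms on the right are positive for $0<w<1$. Hence $w$ decreases on both sides of $\sigma$ and reaches zero at $\sigma\pm T(m)/2$, where
\[
T(m)=2\int_0^1\big(2m(1-t^\kappa)+\lambda^2(t^\kappa-t^2)\big)^{-1/2}\dd t .
\]
We have $T(m)\to0$ as $|m|\to\infty$. If $\lambda>1$, then $T(m)\to\pi$ as $m\to0$, by monotone convergence and the substitution $t=v^\lambda$. Since $\kappa>-2$, \eqref{arch} shows that $w'\in L^2$ and that $ww'\to0$ at the ends.

\begin{prop}\label{P:wedge}
If $\lambda=0$, $1/2<\lambda<1$, or $\lambda>1$, there is a baroclinic weak solution satisfying \eqref{s1}. Its profile is bounded if $\lambda=0$ or $\lambda>1$. If $\lambda=3/2$, it can be chosen with $\rho u\not\equiv0$.
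\end{prop}

\begin{proof}
For $\lambda\ne0$, we choose $m$ with $T=T(m)<\pi/2$ and place the Euler profile on $(0,T)$. For $\lambda=0$, we take $T=\pi/4$, $m=1/2$, and $(a,f,P,R)=(0,1,-m,0)$ on $(0,T)$. On $(T,\pi/2]$ we set
\[
a=f=0,\qquad P=-m\Big(\frac{\sin\phi}{\sin T}\Big)^{2\lambda-2},\qquad R=-\frac{2(\lambda-1)P}{\sin\phi}.
\]
This solves \eqref{sys} on both intervals, and Lemma \ref{L:glue} applies. We have $H=-2(\lambda-1)m\ne0$ on the first interval and $H=0$ on the second, so the solution is baroclinic. Boundedness for $\lambda>1$ follows from \eqref{arch}. For $\lambda=3/2$, replacing $(P,R)$ by $(P-\sin\phi,R+1)$ on $(0,\pi)$ preserves \eqref{sys} and $H$, and makes $\rho u$ nonzero.
\end{proof}

\subsection{Stratified cells in a quadrant}

\begin{prop}\label{P:quad}
Let $\lambda>1$ and $\lambda\ne3/2$. Let $b\ne0$ be sufficiently small, with $b<0$ if $\lambda<3/2$. Then there are $C_1$ and $w$ satisfying the hypotheses of Lemma \ref{L:quad} with $C_2=b$.
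\end{prop}

\begin{proof}
We fix $0<m_1<m_2$ with $T(m_1)>\pi/2>T(m_2)$. For $(\sigma,m)\in K=[0,\pi/2]\times[m_1,m_2]$, we solve \eqref{DJL} with $|\sin\phi|$ in place of $\sin\phi$ and with
\[
C_1=\lambda^2/2-m,\qquad C_2=b,\qquad w(\sigma)=1,\qquad w'(\sigma)=0 .
\]
We allow $b=0$ for the moment. We define $P$ by \eqref{en} with the same modification, so that $|P'|\le|b|w^\gamma$.

Choose $\eta\in(0,1)$ such that $\lambda^2\eta^2+2|C_1|\eta^\kappa\le m_1/4$ on $K$. For small $b$, uniformly on $K$, continuous dependence shows the following. On each side of $\sigma$ the solution descends to the level $\eta$ with $w'\ne0$, and $P\le-3m_1/4$ when it arrives.

Beyond that point, as long as $0<w\le\eta$ and $P\le-m_1/2$, \eqref{en} gives
\[
w'^2\ge\frac{3m_1}4-2b|\sin\phi|\,w^\gamma\ge\frac{m_1}2 .
\]
Here we used that $b\le0$ if $\gamma<0$, and that $b$ is small if $\gamma>0$. The variation of $P$ during this descent is at most $|b|(2/m_1)^{1/2}\int_0^\eta t^\gamma\dd t$. Since $\gamma>-1$, this is less than $m_1/4$ for small $b$. So the bound on $P$ persists, and $w$ reaches zero at two points $\phi_-<\sigma<\phi_+$, with $w'^2\ge m_1/2$ wherever $w\le\eta$.

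For $0<\eta'\le\eta$, the points where $w=\eta'$ depend continuously on $(\sigma,m,b)$ and lie within $\eta'(2/m_1)^{1/2}$ of $\phi_\pm$. Hence $\phi_\pm$ are continuous in $(\sigma,m,b)$. Consider the map
\[
(\sigma,m)\longmapsto\Big(\frac{\phi_++\phi_-}2-\frac\pi4,\ \phi_+-\phi_--\frac\pi2\Big).
\]
For $b=0$ it equals $(\sigma-\pi/4,\ T(m)-\pi/2)$, and each component has strictly opposite signs on the corresponding opposite sides of $K$. These signs persist for small $b$. By the Poincar\'e--Miranda theorem the map has a zero, at which $\phi_-=0$ and $\phi_+=\pi/2$. The corresponding $w$ has all the required properties.
\end{proof}

\section{The existence of homogeneous solutions with regular profiles}

We construct the solutions that attain $s_*$ for $\alpha<-2$, and those that attain $s_*$ and $s_{\rm sym}$ for $\alpha>1$.

\subsection{Solutions supported in a sector}

\begin{prop}\label{P:plume}
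Let $\lambda>3$. There are baroclinic solutions with profile in $\cC^{k-1}(\Sone)$ whose support in $[0,\pi]$ is an arbitrarily short interval centered at $\pi/2$.
\end{prop}

\begin{proof}
Here $1<\gamma<\kappa<2$. We take $C_1=-c\varepsilon^{-2}$, $C_2=-\varepsilon^{-2}$, and $\phi=\pi/2+\varepsilon\tau$ in \eqref{DJL}, and solve
\begin{equation}\label{pl}
w_{\tau\tau}=\gamma\cos(\varepsilon\tau)\,w^{\gamma-1}-c\kappa w^{\kappa-1}-\varepsilon^2\lambda^2w,\qquad w(0)=1,\quad w_\tau(0)=0 .
\end{equation}
The solution is even in $\tau$. For $\varepsilon=0$ it satisfies
\begin{equation}\label{pl0}
w_\tau^2/2=w^\gamma-w^\kappa+(c-1)(1-w^\kappa).
\end{equation}

Choose $\eta\in(0,1)$ such that the right-hand side of the equation in \eqref{pl} is at least $\gamma w^{\gamma-1}/2$ for $0<w\le\eta$, $0\le c\le2$, $0\le\varepsilon\le1$, and $|\varepsilon\tau|\le1/2$. For $(c,\varepsilon)=(1,0)$ we have $w_{\tau\tau}(0)<0$, and $w$ descends through the level $\eta$ with $w_\tau<0$. So there are $\delta\in(0,1)$ and $L>0$ with the following property. For $|c-1|\le\delta$ and $0\le\varepsilon\le\delta$, we have $w(\tau_0)=\eta$ at some $\tau_0\le L$, and $w_\tau<0$ on $(0,\tau_0]$.

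Let $\tau_1>\tau_0$ be the first point at which $w$ or $w_\tau$ vanishes. For $\tau_0\le\tau<\tau'<\tau_1$ with $\varepsilon\tau'\le1/2$, the choice of $\eta$ gives
\[
w_\tau(\tau)^2\ge w(\tau)^\gamma-w(\tau')^\gamma\ge(w(\tau)-w(\tau'))^\gamma .
\]
Hence $\tau'-\tau_0\le L'=\int_0^\eta t^{-\gamma/2}\dd t<\infty$. Restricting to $\varepsilon(L+L')<1/2$, we obtain $\tau_1\le L+L'$. Exactly one of the following holds:
\[
\text{(a)}\ w(\tau_1)>0,\qquad\text{(b)}\ w(\tau_1)=0,\ w_\tau(\tau_1)<0,\qquad\text{(c)}\ w(\tau_1)=w_\tau(\tau_1)=0 .
\]
Condition (a) is open in $(c,\varepsilon)$, since in that case $w_{\tau\tau}(\tau_1)>0$. Condition (b) is also open. Indeed, $|w_{\tau\tau}|\le M$ for $0<w\le1$ and some constant $M$, so (b) holds exactly when $w_\tau^2>2Mw$ at some point of $(0,\tau_1)$.

By \eqref{pl0}, (a) holds at $(1-\delta,0)$ and (b) holds at $(1+\delta,0)$. For each small $\varepsilon>0$, the connectedness of $[1-\delta,1+\delta]$ therefore gives a value of $c$ for which (c) holds. The function $w$ is then positive on $J=(\pi/2-\varepsilon\tau_1,\pi/2+\varepsilon\tau_1)$, and $P$ vanishes at both ends of $J$ by \eqref{en}. We extend the profile by zero to $[0,\pi]$. By Lemma \ref{L:glue} and \eqref{Hp}, this is a baroclinic weak solution.

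By Lemma \ref{L:ends} (ii), $w\asymp d^k$ and $|w'|\asymp d^{k-1}$ at the ends. If $|w^{(i)}|\le Cd^{k-i}$ for all $i\le j$, the chain rule gives $|(w^\nu)^{(i)}|\le Cd^{k\nu-i}$ for all $i\le j$ and each $\nu\in\R$. Since $k(\gamma-1)=k-2$, differentiating \eqref{DJL} yields by induction
\[
|w^{(j)}|\le C_jd^{k-j},\qquad|R^{(j)}|\le C_jd^{2k-2-j},\qquad j\ge0 .
\]
Thus the extensions by zero satisfy $w\in\cC^k$ and $R,P\in\cC^{2k-2}\subset\cC^{k-1}$.
\end{proof}

\subsection{The case $\alpha>1$}

In this subsection $\lambda<0$, so that $\gamma>2$.

\begin{prop}\label{P:neg}
There is a rotational baroclinic solution in $C^1(\R^2\setminus\{0\})$ that satisfies \eqref{s1} and has its profile in $\cC^{s_{\rm sym}}[0,\pi]$.
\end{prop}

\begin{proof}
For $\sigma>0$ we solve
\begin{equation}\label{neg}
w''+\lambda^2w+\gamma\sin\phi\,|w|^{\gamma-2}w=0,\qquad w(\pi/2)=0,\quad w'(\pi/2)=\sigma .
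\end{equation}
We set $R=|w|^\gamma$ and $P=-(w'^2+\lambda^2w^2)/2-R\sin\phi$. Then $P'=-R\cos\phi$, so $-P\le\sigma^2/2$ on $[0,\pi]$. Hence the solution exists on $[0,\pi]$. By uniqueness it is odd about $\pi/2$, and $(w,w')$ never vanishes.

As $\sigma\to\infty$, the function $V(\tau)=\sigma^{-2/\gamma}w(\pi/2+\sigma^{2/\gamma-1}\tau)$ converges locally in $C^1$ to the solution of
\[
V''+\gamma|V|^{\gamma-2}V=0,\qquad V(0)=0,\quad V'(0)=1 .
\]
This limit is periodic and has simple zeros. So the number of zeros of $w$ in $(0,\pi/2)$ tends to infinity. The Pr\"ufer angle of $(w,w')$ at $\phi=0$, normalized at $\pi/2$, is thus a continuous and unbounded function of $\sigma$. Consequently $w(0)=w(\pi)=0$ for some $\sigma$.

On each cell, $|w|$ solves \eqref{DJL} with $C_1=0$ and $C_2=1$. Since $w''=R=R'=0$ at $0$ and $\pi$, the reflected profile is in $C^1(\Sone)$ and solves \eqref{sys}. The solution is baroclinic by \eqref{Hp}, and its vorticity $r^{\lambda-2}(w''+\lambda^2w)$ is not identically zero. The functions $|t|^{\gamma-2}t$ and $|t|^\gamma$ are locally of class $\cC^{\gamma-1}$ and $\cC^\gamma$, and they are polynomials if $\gamma$ is even. The regularity follows by bootstrapping in \eqref{neg}.
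\end{proof}

\begin{prop}\label{P:smooth}
If $\gamma\ge3$ is an integer, there is a baroclinic solution with profile in $C^\infty[0,\pi]$.
\end{prop}

\begin{proof}
We take $C_1=1$ if $\lambda=-1$, in which case $\kappa=4$, and $C_1=0$ otherwise. We minimize
\[
\int_0^\pi\Big(\frac12(w'^2-\lambda^2w^2)+C_1w^4\Big)\dd\phi\quad\text{over}\quad\Big\{w\in H^1_0(0,\pi):\ \int_0^\pi\sin\phi\,|w|^\gamma\dd\phi=1\Big\}.
\]
On this set, $\|w\|_{L^2}^2\le\delta^2\|w'\|_{L^2}^2+C_\delta$ for each small $\delta>0$. To see this, use $w^2\le d\,\|w'\|_{L^2}^2$ within distance $d\le\delta$ of the endpoints, and H\"older's inequality elsewhere. So the functional is coercive. By the compact embedding into $C[0,\pi]$ there is a minimizer, and we may take $w\ge0$. It solves
\[
-w''-\lambda^2w+4C_1w^3=\mu\sin\phi\,w^{\gamma-1}
\]
for some $\mu\in\R$. Hence $w\in C^\infty[0,\pi]$, and $w>0$ in $(0,\pi)$ by uniqueness for this equation. Testing with $\sin\phi$ gives
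\[
\mu\int_0^\pi\sin^2\phi\,w^{\gamma-1}\dd\phi=\int_0^\pi\big((1-\lambda^2)w+4C_1w^3\big)\sin\phi\dd\phi\ne0 .
\]
So $w$ solves \eqref{DJL} with $C_2=\mu/\gamma\ne0$. The associated profile is smooth on $[0,\pi]$, and it defines a baroclinic solution by Lemma \ref{L:glue} and \eqref{Hp}.
\end{proof}

\subsection{The proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
The non-existence statements are Propositions \ref{P:weak} and \ref{P:cont}. For $\alpha>1$, all existence statements follow from Proposition \ref{P:neg}. For $\alpha\le1$, Proposition \ref{P:wedge} gives (i), (ii), and the case $\alpha=-1/2$ of (iii). Proposition \ref{P:quad} and Lemma \ref{L:quad} give (iv) and the remaining cases of (iii), with solutions that are smooth away from the axes. All these solutions satisfy \eqref{s1}. The extension across the origin was shown in Section 2.1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
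The upper bounds follow from Proposition \ref{P:upper} and Lemma \ref{L:odd}. The exponent $s_{\rm sym}$ is attained by Proposition \ref{P:quad} and Lemma \ref{L:quad} for $\alpha<-1/2$, and by Proposition \ref{P:neg} for $\alpha>1$. The same solutions attain $s_*$ whenever $s_*=\gamma$. In the other cases we use Proposition \ref{P:plume} for $\alpha<-2$, the polynomials \eqref{poly} for $\alpha=-2$, and Proposition \ref{P:smooth} for $\alpha=1+3/n$. The solutions of Proposition \ref{P:plume} are classical because $k-1>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $-2<\alpha\le1$ there are no baroclinic $C^1$ profiles, by Propositions \ref{P:cont} and \ref{P:upper}; note that $s_*<1$ for $-2<\alpha<-1/2$. For $\alpha=-2$, we use \eqref{poly} in (ii) and Lemma \ref{L:odd} in (iii). For $\alpha<-2$ we have $\gamma>1$, so the solutions of Proposition \ref{P:quad} have profiles in $C^1(\Sone)$. For $\alpha>1$ we use Proposition \ref{P:neg}. This proves (ii) and (iii).

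Rotational solutions for $\alpha>1$ are given by Proposition \ref{P:neg}. For $\alpha<-1$ we may take the shear flow $u=(|x_2|^{-\alpha},0)$ with $p=\rho=0$. It remains to consider $0\le\lambda\le2$, where $H$ is constant by (ii). If $\lambda=0$, then $a=0$ and $f$ is constant by \eqref{lam0}, so the flow is irrotational.

If $0<\lambda\le2$, the vorticity is $r^{\lambda-2}\omega$, where $\omega=w''+\lambda^2w$ is continuous and odd on $\Sone$. Differentiating \eqref{H} on a cell gives
\[
0=H'=\lambda w\omega'+(2-\lambda)w'\omega ,
\]
so that $\omega=c|w|^{1-2/\lambda}$ there. If $\lambda<2$, boundedness forces $c=0$. In all cases, therefore, $\omega$ is constant on each cell. It vanishes at the non-isolated points of $Z$, since $w\in C^2$. So $\omega$ takes countably many values and is constant. Being odd, it is zero.
\end{proof}

\begin{rem}[The role of the wall]
The non-existence for $-1<\alpha<-1/2$ depends on the condition $u^2=0$ on the $x_1$-axis. Take $\kappa C_1=\lambda^2$ in \eqref{DJL} on $\Sone$. The linearization at $w=1$, $C_2=0$ is $\partial_\phi^2+2\lambda$, which is invertible because $3<2\lambda<4$. For small $C_2\ne0$, the implicit function theorem gives a smooth positive periodic solution. It defines a flow in $\R^2$ with closed streamlines, a smooth profile, and $\partial_1\rho\not\equiv0$. We do not classify such whole-plane solutions here.
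\end{rem}

\end{document}
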